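\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cS{\mathcal S}
\def\fg{\mathfrak g}
\def\id{\mathrm I}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{A direct comparison of Sobolev norms on graded groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 43A80; Secondary: 22E30, 42B20, 46E35}
\keywords{Graded groups, Rockland operators, Sobolev spaces, heat semigroup, singular integrals}

\begin{abstract}
Fischer and Ruzhansky proved that all positive Rockland operators on a graded group define the same $L^p$-Sobolev spaces. We give a short proof of this theorem which treats every real order and every $p\in(1,\infty)$ at once. The quotient of two Bessel potentials is written as a double integral of heat operators. The inequalities of Young and Cauchy--Schwarz then show that it is a Calder\'on--Zygmund operator.
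\end{abstract}

\maketitle

\section{Introduction}

On $\bR^n$, the Laplacian in the definition of the Sobolev spaces may be traded for any positive homogeneous elliptic operator with constant coefficients, because the quotient of the relevant symbols is a Mikhlin multiplier. On a stratified group, Folland \cite[Corollary 4.14]{folland} proved that all sub-Laplacians give the same spaces. Fischer and Ruzhansky \cite{FR} extended the theory to graded groups, where positive Rockland operators play the part of the Laplacian. They showed that if $A$ and $B$ are two such operators, of homogeneous degrees $a$ and $b$, then
\begin{equation}\label{eq_intro}
\|(\id+A)^{s/a}f\|_p\asymp\|(\id+B)^{s/b}f\|_p,
\qquad s\in\bR,\quad 1<p<\infty;
\end{equation}
see also \cite[Theorem 4.4.20]{FRbook}.

The aim of this note is a simpler proof of \eqref{eq_intro}. The obstacle is that $A$ and $B$ need not commute, so there is no quotient of scalar symbols to estimate. Earlier proofs get around this by characterising the Sobolev space in another way. In \cite{FR} the characterisation is by derivatives, for special integer orders, and the remaining orders are reached by interpolation and duality. Later works \cite{DD,HRRV,BCP} use differences or square functions. We compare these approaches with ours in Section \ref{subsec_comparison}.

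Here the quotient is estimated directly. Let $U_t$ and $V_u$ be high-order time derivatives of the heat semigroups of $\id+A$ and $\id+B$, normalised at the length scales $t$ and $u$. Up to a constant,
$$
(\id+A)^{s/a}(\id+B)^{-s/b}
=\int_0^\infty\!\!\int_0^\infty\Big(\frac ut\Big)^{s}\,U_t\,(U_tV_u)\,V_u\,\frac{dt}t\frac{du}u .
$$
The middle factor is small when $t$ and $u$ are far apart, and this absorbs $(u/t)^s$ whatever the sign of $s$. The two outer factors give both the $L^2$ bound and the regularity of the kernel. The argument rests on two classical theorems which also underlie \cite{FR}: the heat kernel is a Schwartz function, and the scalar Calder\'on--Zygmund theorem holds on $G$.

The individual devices are well known. The integral comes from Calder\'on's reproducing formula, and the smallness of $U_tV_u$ is almost orthogonality, as in Frazier and Jawerth \cite{FJ}. The $L^2$ bound uses quadratic estimates in the manner of McIntosh \cite{mcintosh}. Sums of products of Littlewood--Paley pieces are treated as singular integrals in \cite{DJS}. The closest earlier idea is that of Kalton, Kunstmann and Weis \cite{KKW} (see also \cite{KW}), who compare the fractional domains of two sectorial operators through off-diagonal bounds for such products.

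Section \ref{sec_prelim} fixes notation and states the two classical theorems, and Section \ref{sec_powers} recalls how the spaces are defined. The proof of \eqref{eq_intro} is in Section \ref{sec_main}. Section \ref{sec_further}, which is not needed for that proof, shows that the duality, embedding and interpolation theorems for $1<p<\infty$ can be recovered afterwards.

\section{Preliminaries}\label{sec_prelim}

This section collects what we need about the group and its Rockland operators. The background can be found in \cite{FS}.

\subsection{Graded groups and convolution operators}

Let $G$ be a connected, simply connected Lie group whose Lie algebra is graded: $\fg=\bigoplus_{\ell\ge1}\fg_\ell$ with $[\fg_\ell,\fg_{\ell'}]\subset\fg_{\ell+\ell'}$. We choose a basis of vectors $X_j\in\fg_{\upsilon_j}$, $1\le j\le n$, and use exponential coordinates. They define the Haar measure, the Schwartz space $\cS(G)$ and the dilations $tx=(t^{\upsilon_1}x_1,\dots,t^{\upsilon_n}x_n)$. We write $\tilde X_j$ for the right-invariant field corresponding to $X_j$, and put
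$$
Q=\sum_j\upsilon_j,\qquad \phi_t(x)=t^{-Q}\phi(t^{-1}x),\qquad
f*k(x)=\int_Gf(y)k(y^{-1}x)\,dy .
$$
If $D$ is a left-invariant differential operator, homogeneous of degree $d$, then
\begin{equation}\label{eq_D}
D(f*\phi_t)=t^{-d}f*(D\phi)_t,\qquad f,\phi\in\cS(G).
\end{equation}
We fix a continuous function $|\cdot|$ on $G$, positive except at the origin, with $|tx|=t|x|$, $|x^{-1}|=|x|$ and $|xy|\le|x|+|y|$; see \cite{HS}. By homogeneity, $|x_j|\le C|x|^{\upsilon_j}$.

A \emph{convolution operator} will mean an operator $Tf=f*k$ with kernel $k\in L^1(G)$. We measure its decay at scale $r>0$ and its regularity by
$$
\|T\|_{(r)}=\int_G\Big(1+\frac{|x|}r\Big)|k(x)|\,dx,\qquad
\omega(T)=\sup_{y\ne0}\frac1{|y|}\int_G|k(y^{-1}x)-k(x)|\,dx .
$$
Note that $\|T\|_{(r)}$ decreases as $r$ grows.

\begin{lemma}\label{lem_young}
Let $T$ and $S$ be convolution operators.
\begin{itemize}
\item[(i)] $\|T\|_{L^p\to L^p}\le\|T\|_{(r)}=\|T^*\|_{(r)}$ for $1\le p\le\infty$.
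\item[(ii)] $\|ST\|_{(r)}\le\|S\|_{(r)}\|T\|_{(r)}$ and $\omega(ST)\le\|S\|_{(r)}\,\omega(T)$.
\item[(iii)] If $T$ has kernel $\phi_t$, with $\phi$ in a fixed bounded subset of $\cS(G)$, then $\|T\|_{(t)}\le C$ and $\omega(T)\le C/t$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $T^*$ is $\overline{k_T(x^{-1})}$ and that of $ST$ is $k_T*k_S$. The weight $1+|x|/r$ is submultiplicative, and left translations of $k_T*k_S$ fall on $k_T$. So (i) and (ii) follow from Young's inequality.

In (iii) we may dilate to $t=1$, and the first bound is then clear. The integral defining $\omega(T)$ is at most $2\|\phi\|_1$, which suffices when $|y|\ge1$. Integrating along the one-parameter subgroup through $y$ bounds it also by $\sum_j|y_j|\,\|\tilde X_j\phi\|_1$, and this is at most $C|y|$ when $|y|\le1$.
\end{proof}

The Calder\'on--Zygmund theorem will be used in the following form; see \cite[Ch.~III]{CW} or \cite[Ch.~I, \S5, Theorem 3]{stein}.

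\begin{theorem}\label{thm_CZ}
Let $T$ be a convolution operator with kernel $k$. Assume that $\|T\|_{L^2\to L^2}\le H$ and
$$
\int_{|x|\ge2|y|}|k(y^{-1}x)-k(x)|\,dx\le H\qquad\text{for all }y\ne0 .
$$
Then $\|T\|_{L^p\to L^p}\le C_{G,p}H$ for $1<p\le2$.
\end{theorem}

\subsection{Positive Rockland operators and heat kernels}

Let $A$ be a left-invariant differential operator, homogeneous of degree $a\ge1$. It is a \emph{positive Rockland operator} if it is formally self-adjoint, non-negative on test functions, and injective on the smooth vectors of each non-trivial irreducible unitary representation of $G$. These hypotheses enter only through the next theorem of Folland and Stein \cite[Ch.~4.B]{FS}, which relies on the hypoellipticity theorem of \cite{HN}.

\begin{theorem}\label{thm_heat}
A positive Rockland operator $A$ of degree $a$ is essentially self-adjoint on $C_c^\infty(G)\subset L^2(G)$. There is $h^A\in\cS(G)$ with integral $1$ such that
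$$
e^{-t^aA}f=f*h^A_t,\qquad t>0,\quad f\in L^2(G).
$$
\end{theorem}

Here the subscript $t$ is the dilation parameter, and the time is $t^a$.

\section{Fractional powers and Sobolev spaces}\label{sec_powers}

We now recall the definition of the spaces, and check that the spectral theorem on $L^2(G)$ is enough to compute their norms.

Let $\cA\ge\id$ be the self-adjoint closure of $\id+A$. Since $A$ preserves $\cS(G)$, every spectral power $\cA^z$, $z\in\bC$, is defined on $\cS(G)$. For $\Re z>0$ we have
\begin{equation}\label{eq_bessel}
\cA^{-z/a}f=f*J_z,\qquad
J_z=\frac a{\Gamma(z/a)}\int_0^\infty t^ze^{-t^a}h^A_t\,\frac{dt}t .
\end{equation}
Each function $(1+|x|)^NJ_z(x)$ is integrable. The seminorms $\sup_x(1+|x|)^N|\tilde X^\alpha f(x)|$ define the topology of $\cS(G)$, and $\tilde X^\alpha(f*J_z)=(\tilde X^\alpha f)*J_z$. So the operator \eqref{eq_bessel} is continuous on $\cS(G)$. Writing
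\begin{equation}\label{eq_split}
\cA^zf=\cA^{z-N}(\id+A)^Nf,\qquad f\in\cS(G),
\end{equation}
with an integer $N>\Re z$, we see that every $\cA^z$ is an automorphism of $\cS(G)$, with inverse $\cA^{-z}$. By duality it extends to an automorphism of $\cS'(G)$.

\begin{definition}
For $s\in\bR$ and $1<p<\infty$, the \emph{Sobolev space} $L^p_{s,A}(G)$ is the completion of $\cS(G)$ in the norm $\|\cA^{s/a}f\|_p$. It is realised in $\cS'(G)$ as $\cA^{-s/a}L^p(G)$.
\end{definition}

This is the space of \cite{FR}, where the norm is written with the powers of $\id+A_p$, and $-A_p$ is the generator of the heat semigroup on $L^p(G)$. Indeed, the negative powers of $\id+A_p$ are given by the same integral \eqref{eq_bessel}; see \cite[Lemma 6.1.5]{MS}. The identity $e^{-\tau A}f-f=-\int_0^\tau e^{-\sigma A}Af\,d\sigma$ shows that $A_p=A$ on $\cS(G)$. By \eqref{eq_split}, the two kinds of powers therefore agree on $\cS(G)$.

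\section{Independence of the Rockland operator}\label{sec_main}

In this section $A$ and $B$ are positive Rockland operators of degrees $a$ and $b$, and $\cA$, $\cB$ are the closures of $\id+A$, $\id+B$. Given an integer $m\ge1$, we set
$$
\psi(\lambda)=\lambda^me^{-\lambda},\qquad U_t=\psi(t^a\cA),\qquad V_u=\psi(u^b\cB),\qquad t,u>0 .
$$
For a pair of scales $(t,u)$ we abbreviate
$$
M=\max(t,u),\qquad \rho=\frac{\min(t,u)}{\max(t,u)} .
$$
The constants $C$ may depend on $G$, $A$, $B$ and $m$, but never on the scales.

\subsection{Heat operators at two scales}

\begin{lemma}\label{lem_heat}
The operators $U_t$ and $V_u$ are self-adjoint convolution operators.
\begin{itemize}
\item[(i)] $\int_0^\infty\|U_tf\|_2^2\,\frac{dt}t\le C\|f\|_2^2$, and likewise for $V_u$.
\item[(ii)] $\|U_t\|_{(t)}\le C$ and $\omega(U_t)\le C/t$, and likewise for $V_u$.
\item[(iii)] $\|U_tV_u\|_{(M)}\le C\rho^m$.
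\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the spectral theorem, as $\int_0^\infty\psi(t^a\lambda)^2\,dt/t$ is finite and independent of $\lambda>0$.

By Theorem \ref{thm_heat} and \eqref{eq_D}, the kernel of $U_t$ is $\phi_t$ with
$$
\phi=e^{-t^a}(t^a+A)^mh^A .
$$
This is a combination of the Schwartz functions $A^jh^A$, $0\le j\le m$, with coefficients bounded in $t$. So (ii) follows from Lemma \ref{lem_young}(iii).

In (iii), taking adjoints exchanges the roles of $A$ and $B$, so we may assume $t\le u$. Then
\begin{equation}\label{eq_shift}
U_tV_u=\Big(\frac tu\Big)^{am}\;e^{-t^a\cA}\;\big[(u^a\cA)^mV_u\big].
\end{equation}
The operator $e^{-t^a\cA}$ has kernel $e^{-t^a}h^A_t$. The operator in brackets has kernel $\phi_u$ with
$$
\phi=e^{-u^b}(u^a+A)^m(u^b+B)^mh^B,
$$
a combination of the functions $A^jB^lh^B$, $0\le j,l\le m$, with coefficients bounded in $u$. By Lemma \ref{lem_young}(iii) and $t\le u$, both operators are bounded in $\|\cdot\|_{(u)}$. Since $a\ge1$, Lemma \ref{lem_young}(ii) gives the claim.
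\end{proof}

\subsection{A family of singular integrals}

\begin{proposition}\label{prop_SI}
Let $W_{t,u}$ be convolution operators whose kernels depend continuously on $(t,u)$ in $L^1(G)$, and assume $\|W_{t,u}\|_{(M)}\le\rho^2$. For compact intervals $E,F\subset(0,\infty)$, set
$$
T_{E,F}=\int_F\int_EU_t\,W_{t,u}\,V_u\,\frac{dt}t\frac{du}u .
$$
Then for $1<p<\infty$ we have $\|T_{E,F}\|_{L^p\to L^p}\le C_p$, with $C_p$ independent of $E$, $F$ and of the family $W$.
\end{proposition}

\begin{proof}
The adjoint of $T_{E,F}$ has the same form with $A$ and $B$ exchanged. We may thus assume $p\le2$, and it suffices to verify the two hypotheses of Theorem \ref{thm_CZ}.

\emph{The $L^2$ bound.} We have $\int_0^\infty\rho^2\,dt/t=\int_0^\infty\rho^2\,du/u=1$. By the Cauchy--Schwarz inequality and Lemma \ref{lem_heat}(i),
\begin{align*}
|(T_{E,F}f,g)|
&\le\int_0^\infty\!\!\int_0^\infty\rho^2\,\|V_uf\|_2\,\|U_tg\|_2\,\frac{dt}t\frac{du}u\\
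&\le\Big(\int_0^\infty\|V_uf\|_2^2\,\frac{du}u\Big)^{1/2}
\Big(\int_0^\infty\|U_tg\|_2^2\,\frac{dt}t\Big)^{1/2}
\le C\|f\|_2\|g\|_2 .
\end{align*}

\emph{The kernel condition.} Let $k$ be the kernel of $K=U_tW_{t,u}V_u$. Lemmas \ref{lem_young}(ii) and \ref{lem_heat}(ii), together with $u\ge\rho M$, give
$$
\|K\|_{(M)}\le C\rho^2,\qquad \omega(K)\le C\rho^2/u\le C\rho/M .
$$
Fix $y\ne0$ and put
$$
\Delta(t,u)=\int_{|x|\ge2|y|}|k(y^{-1}x)-k(x)|\,dx .
$$
On the one hand, $\Delta\le|y|\,\omega(K)$. On the other hand, $|x|\ge2|y|$ implies $|y^{-1}x|\ge|y|$, so
$$
\Delta\le2\int_{|x|\ge|y|}|k(x)|\,dx\le\frac{2M}{|y|}\,\|K\|_{(M)} .
$$
Hence $\Delta\le C\rho\min(|y|/M,\,M/|y|)$. Using $(\rho,M)$ as coordinates on each of the regions $t\le u$ and $u\le t$, we get
$$
\int_0^\infty\!\!\int_0^\infty\Delta(t,u)\,\frac{dt}t\frac{du}u
\le2C\int_0^1d\rho\int_0^\infty\min\Big(\frac{|y|}M,\frac M{|y|}\Big)\frac{dM}M=4C .
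$$
This bounds the integral in Theorem \ref{thm_CZ} for the kernel of $T_{E,F}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Fischer--Ruzhansky]\label{thm_main}
Let $A$ and $B$ be positive Rockland operators on a graded group $G$. For all $s\in\bR$ and $1<p<\infty$, the spaces $L^p_{s,A}(G)$ and $L^p_{s,B}(G)$ are equal and their norms are equivalent.
\end{theorem}

\begin{proof}
Choose $m\ge|s|+2$ and $W_{t,u}=(u/t)^sU_tV_u$. By Lemma \ref{lem_heat}(iii),
$$
\|W_{t,u}\|_{(M)}\le C\rho^{m-|s|}\le C\rho^2 .
$$
So the operators $T_{E,F}$ of Proposition \ref{prop_SI} are uniformly bounded on $L^p(G)$. They factor as $T_{E,F}=\Phi_E(\cA)\Psi_F(\cB)$, where
$$
\Phi_E(\lambda)=\int_Et^{-s}\psi(t^a\lambda)^2\,\frac{dt}t,\qquad
\Psi_F(\lambda)=\int_Fu^s\psi(u^b\lambda)^2\,\frac{du}u .
$$
As $E$ and $F$ increase to $(0,\infty)$, a change of variables shows that these functions increase to $c_1\lambda^{s/a}$ and $c_2\lambda^{-s/b}$. The constants $c_1,c_2$ are positive, and finite because $m>|s|$.

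Let $f\in\cS(G)$. The spectral theorem and dominated convergence give, in $L^2(G)$,
$$
\lim_E\lim_F\,T_{E,F}\,\cB^{s/b}f=c_2\lim_E\Phi_E(\cA)f=c_1c_2\,\cA^{s/a}f .
$$
By Fatou's lemma along subsequences,
$$
c_1c_2\,\|\cA^{s/a}f\|_p\le\sup_{E,F}\|T_{E,F}\,\cB^{s/b}f\|_p\le C_p'\,\|\cB^{s/b}f\|_p .
$$
Exchanging $A$ and $B$ yields the opposite inequality. The two norms on $\cS(G)$ are therefore equivalent. They have the same Cauchy sequences, so their completions are the same subspace of $\cS'(G)$.
\end{proof}

From now on we write $L^p_s(G)$ for this space.

\section{Further properties}\label{sec_further}

In \cite{FR}, bounds for imaginary powers and for differential operators are steps towards Theorem \ref{thm_main}. In this section they come from a second choice of $W_{t,u}$. We then recover the standard properties of the spaces and discuss the other proofs.

\subsection{Differential operators and imaginary powers}

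\begin{proposition}\label{prop_D}
Let $1<p<\infty$ and let $D$ be a left-invariant differential operator, homogeneous of degree $d\ge0$. If $z,w\in\bC$ satisfy $\Re w=\Re z+d$, then
$$
\|\cA^{z/a}Df\|_p\le Ce^{C(|\Im z|+|\Im w|)}\,\|\cB^{w/b}f\|_p,\qquad f\in\cS(G),
$$
with $C$ independent of $\Im z$ and $\Im w$. In particular, $D$ maps $L^p_{s+d}(G)$ boundedly to $L^p_s(G)$, and $\|\cA^{i\tau}\|_{L^p\to L^p}\le Ce^{C|\tau|}$ for $\tau\in\bR$.
\end{proposition}

\begin{proof}
Take $m\ge|\Re z|+|\Re w|+2$ and $W_{t,u}=t^{-z}u^wU_tDV_u$. For $t\le u$, inserting $D$ in front of $V_u$ in \eqref{eq_shift} changes the kernel of the bracket to $u^{-d}\phi_u$, where
$$
\phi=e^{-u^b}(u^a+A)^mD(u^b+B)^mh^B .
$$
For $u\le t$ we apply this to the adjoint $V_uD^*U_t$. Thus $\|U_tDV_u\|_{(M)}\le CM^{-d}\rho^m$. As $|t^{-z}u^w|\le\rho^{-|\Re z|}M^d$, Proposition \ref{prop_SI} applies, uniformly in $\Im z$ and $\Im w$.

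Now $T_{E,F}=\Phi_E(\cA)D\Psi_F(\cB)$, with $t^{-z}$ and $u^w$ in place of $t^{-s}$ and $u^s$. The operator $\Phi_E(\cA)D$ is bounded on $L^2(G)$, since its adjoint is a convolution operator. We also have $|\Phi_E(\lambda)|\le C\lambda^{\Re z/a}$ and $|\Psi_F(\lambda)|\le C\lambda^{-\Re w/b}$. As before, the iterated limit of $T_{E,F}\cB^{w/b}f$ is $c_1c_2\cA^{z/a}Df$, now with
$$
c_1=a^{-1}2^{z/a-2m}\,\Gamma(2m-z/a),\qquad c_2=b^{-1}2^{-w/b-2m}\,\Gamma(2m+w/b).
$$
Stirling's formula gives the stated bound for $1/|c_1c_2|$.
\end{proof}

\subsection{Duality, embeddings and interpolation}

\begin{corollary}
Let all integrability exponents lie in $(1,\infty)$ and all orders in $\bR$.
\begin{itemize}
\item[(i)] The distributional pairing identifies the dual of $L^p_s(G)$ with $L^{p'}_{-s}(G)$.
\item[(ii)] If $\sigma=Q(1/p-1/q)>0$, then $L^p_{s+\sigma}(G)$ embeds in $L^q_s(G)$. If $\sigma>Q/p$, then $L^p_\sigma(G)$ embeds in the bounded continuous functions.
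\item[(iii)] Let $G'$ be another graded group. Let $T$ be a linear map from $L^{p_0}_{s_0}(G)+L^{p_1}_{s_1}(G)$ to $\cS'(G')$ which is bounded from $L^{p_j}_{s_j}(G)$ to $L^{q_j}_{r_j}(G')$ for $j=0,1$. Then for $0<\theta<1$ it is bounded from $L^{p_\theta}_{s_\theta}(G)$ to $L^{q_\theta}_{r_\theta}(G')$, where $s_\theta$, $r_\theta$, $1/p_\theta$ and $1/q_\theta$ are affine in $\theta$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The map $\cA^{s/a}$ is an isometry of $L^p_{s,A}$ onto $L^p$, and its transpose is the same power of $\id+\bar A$. The dual is thus $L^{p'}_{-s,\bar A}$. Since $\bar A$ is again a positive Rockland operator, Theorem \ref{thm_main} applies.

(ii) In the first case $0<\sigma<Q$, and \eqref{eq_bessel} gives
$$
|J_\sigma(x)|\le C\int_0^\infty t^\sigma(t+|x|)^{-Q}\,\frac{dt}t=C'|x|^{\sigma-Q}.
$$
Convolution with $|x|^{\sigma-Q}$ maps $L^p$ to $L^q$ by the weak-type Young inequality \cite[Proposition 1.19]{FS}. In the second case,
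$$
\|J_\sigma\|_{p'}\le C\int_0^\infty t^{\sigma-Q/p}e^{-t^a}\,\frac{dt}t<\infty,
$$
and $L^p*L^{p'}$ consists of bounded continuous functions.

(iii) Let $B$ now be a positive Rockland operator on $G'$. For $\varepsilon>0$ and $0\le\Re z\le1$, set
$$
T_z=e^{-\varepsilon\cB}\cB^{r_z/b}\;T\;\cA^{-s_z/a}e^{-\varepsilon\cA}.
$$
By \eqref{eq_bessel} and \eqref{eq_split}, $\zeta\mapsto\cA^\zeta e^{-\varepsilon\cA}$ is an entire family of bounded operators on each $L^p$, with at most exponential growth on vertical strips. The same holds for $\cB$. Hence $T_z$ is an analytic family from $L^{p_0}$ to $L^{q_0}$ with at most exponential growth.

On the line $\Re z=j$, Proposition \ref{prop_D} gives $\|T_z\|_{L^{p_j}\to L^{q_j}}\le Ce^{C|\Im z|}$, uniformly in $\varepsilon$. For such a family, Stein's interpolation theorem \cite[Ch.~V, \S4]{SW} bounds $\|T_\theta\|_{L^{p_\theta}\to L^{q_\theta}}$ in terms of $C$ and $\theta$ alone. We conclude by testing on Schwartz functions and letting $\varepsilon\to0$.
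\end{proof}

\subsection{Comparison with other proofs}\label{subsec_comparison}

The proof in \cite{FR} first develops the complex powers of $A$ on $L^p(G)$, with the help of a Liouville theorem. It identifies $A^{i\tau}$ and the Riesz transforms as homogeneous singular integrals, and proves an interpolation theorem for the Sobolev spaces. It then describes the spaces of order $a\ell$, $\ell\in\mathbb N$, by derivatives, and finishes by interpolation and duality. None of these steps occurs in Section \ref{sec_main}.

De N\'apoli and D\'iaz Mart\'in \cite[Corollary 1.4]{DD} obtain Theorem \ref{thm_main} for $0<s<2$ from a characterisation by Strichartz's difference functionals. Hu, Rottensteiner, Ruzhansky and van Velthoven \cite{HRRV} prove that the Triebel--Lizorkin spaces of a homogeneous group do not depend on the Littlewood--Paley decomposition, and then identify the homogeneous Sobolev spaces among them. Bruno, Calzi and Peloso \cite{BCP} prove independence of the operator for the Triebel--Lizorkin spaces of weighted subcoercive operators on any connected Lie group.

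The last two theories reach much further than this note. As routes to \eqref{eq_intro}, however, they require comparing two square functions in $L^p(G)$ and identifying each with a potential norm. The abstract method of \cite{KKW,KW} similarly presupposes a bounded $H^\infty$-calculus and $R$-bounds. In Proposition \ref{prop_SI} square functions appear only in $L^2(G)$, where the spectral theorem controls them. The passage to $L^p(G)$ is a single application of Theorem \ref{thm_CZ}.

\begin{thebibliography}{99}

\bibitem{BCP} Bruno, T., Calzi, M. and Peloso, M. M., Function spaces for weighted subcoercive operators, arXiv:2609.15826.

\bibitem{CW} Coifman, R. and Weiss, G., \emph{Analyse harmonique non-commutative sur certains espaces homog\`enes}, Lecture Notes in Mathematics \textbf{242}, Springer, 1971.

\bibitem{DJS} David, G., Journ\'e, J.-L. and Semmes, S., Op\'erateurs de Calder\'on--Zygmund, fonctions para-accr\'etives et interpolation, \emph{Rev. Mat. Iberoamericana} \textbf{1} (1985), no.~4, 1--56.

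\bibitem{DD} De N\'apoli, P. and D\'iaz Mart\'in, R., Mean value inequalities and characterizations of Sobolev spaces on graded groups, arXiv:2109.05064.

\bibitem{FR} Fischer, V. and Ruzhansky, M., Sobolev spaces on graded groups, arXiv:1311.0192.

\bibitem{FRbook} Fischer, V. and Ruzhansky, M., \emph{Quantization on nilpotent Lie groups}, Progress in Mathematics \textbf{314}, Birkh\"auser, 2016.

\bibitem{folland} Folland, G. B., Subelliptic estimates and function spaces on nilpotent Lie groups, \emph{Ark. Mat.} \textbf{13} (1975), 161--207.

\bibitem{FS} Folland, G. B. and Stein, E. M., \emph{Hardy spaces on homogeneous groups}, Mathematical Notes \textbf{28}, Princeton University Press, 1982.

\bibitem{FJ} Frazier, M. and Jawerth, B., A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} \textbf{93} (1990), 34--170.

\bibitem{HS} Hebisch, W. and Sikora, A., A smooth subadditive homogeneous norm on a homogeneous group, \emph{Studia Math.} \textbf{96} (1990), 231--236.

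\bibitem{HN} Helffer, B. and Nourrigat, J., Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e, \emph{Comm. Partial Differential Equations} \textbf{4} (1979), 899--958.

\bibitem{HRRV} Hu, G., Rottensteiner, D., Ruzhansky, M. and van Velthoven, J. T., Besov and Triebel--Lizorkin spaces on homogeneous groups, arXiv:2501.08997.

\bibitem{KKW} Kalton, N., Kunstmann, P. and Weis, L., Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators, \emph{Math. Ann.} \textbf{336} (2006), 747--801.

\bibitem{KW} Kunstmann, P. and Weis, L., New criteria for the $H^\infty$-calculus and the Stokes operator on bounded Lipschitz domains, \emph{J. Evol. Equ.} \textbf{17} (2017), 387--409.

\bibitem{MS} Mart\'inez, C. and Sanz, M., \emph{The theory of fractional powers of operators}, North-Holland Mathematics Studies \textbf{187}, North-Holland, 2001.

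\bibitem{mcintosh} McIntosh, A., Operators which have an $H_\infty$ functional calculus, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} \textbf{14} (1986), 210--231.

\bibitem{stein} Stein, E. M., \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{SW} Stein, E. M. and Weiss, G., \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
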